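\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Large KAM tori for quasi-linear perturbations\\ of the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that for every equation of the KdV hierarchy on the circle most finite gap tori, of arbitrary size, persist under small quasi-linear Hamiltonian perturbations and remain linearly stable. The required properties of the frequencies are derived from asymptotics for large actions. They hold for all mean values and all sets of open gaps.
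\end{abstract}

\section{Introduction}
This paper is concerned with perturbations of the equations of the KdV hierarchy on $\T=\R/\Z$. Let $\mathfrak s_1=u$ and $\mathfrak s_{l+1}=-\partial_x\mathfrak s_l-\sum_{j=1}^{l-1}\mathfrak s_j\mathfrak s_{l-j}$. The Hamiltonians of the hierarchy are
\[H_j(u)=\frac{(-1)^{j+1}}2\int_\T\mathfrak s_{2j+3}\,dx=\int_\T\Big(\frac12(\partial_x^ju)^2+\dots\Big)dx,\qquad j\ge0,\]
where the dots stand for a polynomial in $u,\dots,\partial_x^{j-1}u$. Thus $H_1=\int_\T(\frac12u_x^2+u^3)dx$ generates KdV. Throughout we fix $m\ge1$, real numbers $c_0,\dots,c_{m-1}$ and $f\in C^\infty(\T\times\R^{m+1},\R)$, and put
\[H=H_m+\sum_{j<m}c_jH_j,\qquad d=2m+1 .\]
We study the equation
\begin{equation}\label{pde}
\partial_tu=\partial_x\nabla\Big(H(u)+\e\int_\T f(x,u,\dots,\partial_x^mu)\,dx\Big)
\end{equation}
in the real Sobolev spaces $H^r_0$ of functions with mean zero, with the symplectic form $\W(u,v)=\int_\T(\partial_x^{-1}u)v\,dx$. The perturbation is quasi-linear: it has the same order $d$ as the integrable part. Other mean values are included, since for $c\in\R$ and $u$ of mean zero, $H(c+u)$ has the same form as $H(u)$ up to a constant.

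Write $w=\sum_{j\ne0}w_je_j$ with $e_j=e^{2\pi ijx}$. Let $\Psi$ be the inverse of the Birkhoff map of KdV, normalized by $d\Psi(0)=Id$. By \cite{KP} (see also \cite[Theorem 1.1]{KMol}), $\Psi$ is a real analytic symplectic diffeomorphism of $H^r_0$ for every integer $r\ge0$. Moreover, $H_j\circ\Psi$ is a real analytic function of the actions $I_n=|w_n|^2/(2\pi n)$, $n\ge1$, on the closed cone where $I_n\ge0$ and $\sum n^{2j+1}I_n<\infty$. We denote this function again by $H_j$. One has $H_0=\sum2\pi nI_n$. The frequencies of $H$ are
\[\omega_n=\partial H/\partial I_n,\qquad \omega_{-n}=-\omega_n,\qquad\omega_0=0 .\]
Let $A$ be a finite nonempty set of positive integers and $g=|A|$. We extend $I\in\R^A_{>0}$ by zero and define, for $\ph\in(\R/2\pi\Z)^A$,
\[W(\ph)=\sum_{a\in A}\sqrt{2\pi aI_a}\,\big(e^{i\ph_a}e_a+e^{-i\ph_a}e_{-a}\big),\qquad U_I(\ph,\cdot)=\Psi(W(\ph)).\]
With $\omega=(\omega_a(I))_{a\in A}$, the function $U_I(\omega t,x)$ is a finite gap solution of \eqref{pde} for $\e=0$. Our main result says that most of these solutions persist.

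\begin{theorem}\label{kam}
Let $\Xi\subset\R^A_{>0}$ be compact and let $p\ge d$ be an integer. There are compact sets $\Xi_\e\subset\Xi$, $0<\e<1$, with $\operatorname{meas}(\Xi\setminus\Xi_\e)\to0$ as $\e\to0$, such that the following holds for $I\in\Xi_\e$.

(i) The vector $\omega$ is Diophantine, and \eqref{pde} has a solution $U(\omega t,x)$ of mean zero with $\|U-U_I\|_{C^{p+d}}\le\sqrt\e$.

(ii) This solution is linearly stable: every solution $h\in C(\R,H^p_0)$ of the linearized equation satisfies $\|h(t)\|_{H^p}\le C(1+|t|)\|h(0)\|_{H^p}$.
\end{theorem}

\begin{remark}
For $m=1$, persistence is due to Kuksin \cite{Ku1,Ku2} and Kappeler and P\"oschel \cite{KP} for semilinear perturbations, and to Berti, Kappeler and Montalto \cite{BKM} for quasi-linear ones. The extension to the KdV hierarchy is stated as an expectation in \cite[Remark (R2)]{BKM}. For $m=2$, semilinear perturbations are treated in \cite{KP} for mean values outside an exceptional set, and small solutions of a forced quasi-linear equation are constructed in \cite{SY}. For $m\ge3$ we know of no earlier persistence theorem for large tori, even in the semilinear case.
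\end{remark}

\noindent Two properties of the frequencies are needed. The first is Kolmogorov's nondegeneracy condition, which we read off at infinity in the space of actions.

\begin{theorem}\label{twist}
Locally uniformly for $J\in\R^A_{>0}$,
\begin{equation}\label{large}
\lim_{t\to\infty}\frac{H(t^3J)}{t^{d+2}}=\frac{(-1)^m}{d+2}\sum_{l\ge1}\Big(6\pi\sum_{n\ge l}J_n\Big)^{(d+2)/3}.
\end{equation}
The matrix $(-1)^m(\partial\omega_a/\partial I_b)_{a,b\in A}$ is positive definite on a nonempty open subset of $\R^A_{>0}$, and it is invertible almost everywhere.
\end{theorem}

\begin{remark}
For $m=1$ the matrix is invertible everywhere, by a theorem of Krichever proved in \cite{BiK}; see \cite{KMol,Hu} for stronger concavity results. This fails for $m=2$. Indeed, let $H=H_2+c_1H_1$ and $A=\{a\}$. The expansions in \cite[Section 1]{KMol} give $\partial\omega_a/\partial I_a=-6c_1$ at $I=0$. So the Birkhoff normal form of order four is degenerate if $c_1=0$, and by Theorem \ref{twist} the derivative changes sign if $c_1>0$.
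\end{remark}

\noindent The second property contains the Melnikov conditions of all orders.

\begin{theorem}\label{indep}
The functions $1,\omega_1,\omega_2,\dots$ are linearly independent over $\R$ on every nonempty open subset of $\R^A_{>0}$.
\end{theorem}

\begin{remark}
For KdV, the Melnikov conditions of order at most two are verified in \cite{BoK,KP} and those of order three in \cite{KMon}. Related arithmetic questions are studied in \cite{KK}.
\end{remark}

\noindent Theorem \ref{kam} is proved by a Newton scheme in the original variables, which improves the torus and the reduction of its linearized equation at the same time. We use the change of the space variable of Baldi, Berti and Montalto \cite{BBM}, Kuksin's normal forms with angle dependent frequencies \cite{Ku1}, and the way Liu and Yuan \cite{LY} estimate the resulting equations on shrinking strips. The tangential directions are treated in the spirit of \cite{LGJV,BB}. In contrast to \cite{BKM}, no pseudodifferential expansion of the coordinates is needed; its place is taken by identity \eqref{key} below.

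Section \ref{abel} expresses the frequencies by an Abelian integral. Theorems \ref{twist} and \ref{indep} are proved in Sections \ref{seclarge} and \ref{secindep}. Sections \ref{seclin} and \ref{secstep} set up the iteration, and Section \ref{secproof} completes the proof of Theorem \ref{kam}. The small divisor equation is solved in Appendix A.

\section{Abelian integrals}\label{abel}
We begin with a formula for the frequencies and deduce their asymptotics as $n\to\infty$.

Let $q$ be a potential whose actions are supported in a finite set $B$. Let $\Delta$ be the discriminant of $-d_x^2+q$, and let $\lambda_0<\lambda_1\le\lambda_2<\dots$ be the zeros of $\Delta^2-4$. They depend only on the actions. Put $G_0=(-\infty,\lambda_0]$ and $G_n=[\lambda_{2n-1},\lambda_{2n}]$. Let $v=\operatorname{arccosh}|\Delta/2|$ on these sets and $v=0$ elsewhere on $\R$. On $\Sigma=\mathbb C\setminus\bigcup_{n\in B\cup\{0\}}G_n$ define
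\[y(\lambda)=\Big((\lambda-\lambda_0)\prod_{n\in B}(\lambda-\lambda_{2n-1})(\lambda-\lambda_{2n})\Big)^{1/2},\]
with $y>0$ near $+\infty$, and write $\nu=\sqrt\lambda$.

We use the following facts from \cite{Ma,KP}. The quasimomentum $k$, given by $\Delta=2\cos k$ and $k(\lambda_0)=0$, is holomorphic on $\Sigma$ and has positive imaginary part in the upper half plane. It is real and increasing on the spectrum, $yk'$ is a polynomial, and
\begin{equation}\label{kfacts}
k(\lambda\pm i0)=\pi n\pm iv(\lambda)\ \text{ on }G_n\quad(n\ge0),\qquad I_n=\frac2\pi\int_{G_n}v\,d\lambda\quad(n\ge1).
\end{equation}
The WKB solutions of $-\psi''+q\psi=\nu^2\psi$, see \cite{Ma} and \cite[Section 2]{KST}, give
\begin{equation}\label{kexp}
k=\nu-2\sum_{j\ge0}\frac{H_j}{(2\nu)^{2j+3}} .
\end{equation}
The series converges for large $|\lambda|$, since $k/\nu$ is holomorphic at infinity.

Let $P(z)=z^d+\sum_{j<m}c_jz^{2j+1}$, and let $C_n$ be a small positively oriented loop around $G_n$. There is a unique real polynomial $Z$ with
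\begin{equation}\label{norm}
\frac Zy=\frac d{d\lambda}P(2\nu)+O(\nu^{-3}),\qquad\oint_{C_n}\frac Zy\,d\lambda=0\quad(n\in B).
\end{equation}
Indeed, the first condition fixes the coefficients of degree at least $|B|$. The others solve an invertible linear system, because a real polynomial with vanishing periods has a zero in each $G_n$, $n\in B$. Define
\[\Theta(\lambda)=\int_{\lambda_0}^\lambda\frac Zy\,d\lambda .\]
This function is holomorphic on $\Sigma$ and at the closed gaps. It depends continuously on $I\in\R^B_{\ge0}$, and by uniqueness it does not change when $B$ is enlarged. As $y$ changes sign across the cuts,
\begin{equation}\label{jump}
\Theta(\lambda+i0)+\Theta(\lambda-i0)=2\Theta(\lambda_{2n})\ \text{ on }G_n,\qquad\Theta=P(2\nu)+O(\nu^{-1}).
\end{equation}
Formulas like the next one are classical, cf.\ \cite{Ku2,KMol}. We give a proof which covers the closed gaps.

\begin{proposition}\label{freq}
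For every $n\ge1$, $\omega_n=\Theta(\lambda_{2n})$.
\end{proposition}
\begin{proof}
We may assume $n\in B$. By \eqref{jump},
\[\Theta(\lambda_{2n})=\frac1{2\pi i}\oint_{C_n}\frac{\Theta\,d\lambda}{\sqrt{(\lambda-\lambda_{2n-1})(\lambda-\lambda_{2n})}},\]
which is continuous in $I$. So we may also assume $I\in\R^B_{>0}$. The zeros of $y^2$ are then simple and analytic in $I$. Let $\dot k$ and $\dot v$ denote derivatives with respect to $I_n$ at fixed $\lambda$. They have at most inverse square root singularities at these zeros. The function $\Theta\dot k$ is holomorphic across $G_0$, and by \eqref{kexp} its coefficient of $\lambda^{-1}$ at infinity is $-\omega_n/2$. Contracting a large circle onto the gaps and using \eqref{kfacts} and \eqref{jump}, we obtain
\[-\pi i\,\omega_n=-2i\sum_{l\in B}\Theta(\lambda_{2l})\int_{G_l}\dot v\,d\lambda=-\pi i\,\Theta(\lambda_{2n}).\qedhere\]
\end{proof}

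\begin{corollary}\label{asym}
Every $I^0\in\R^A_{>0}$ has a complex neighbourhood on which all $\omega_n$ are holomorphic and $\omega_n=(2\pi n)^d+O(n^{d-2})$ uniformly.
\end{corollary}
\begin{proof}
Take $B=A$. The coefficients of $y^2$, $yk'$ and $Z$ are analytic in $I$. By termwise integration, $k/\nu$ and $\Theta/(2\nu)^d$ are holomorphic functions of $(1/\lambda,I)$ near $(0,I^0)$, equal to $1$ at $\lambda=\infty$. Using $k^{-2}$ as local coordinate, we get $\Theta=(2k)^d\Phi(k^{-2},I)$ with $\Phi$ holomorphic and $\Phi(0,I)=1$. For large $n$ put $k=\pi n$. The finitely many remaining $\omega_n$ are analytic at $I^0$.
\end{proof}

\section{Asymptotics of $H$ for large actions}\label{seclarge}
Here we determine the limit of the rescaled spectrum as the actions grow.

\begin{proof}[Proof of Theorem \ref{twist}]
The function $k^2-\lambda$ is holomorphic off the gaps $G_n$, $n\in A$, and vanishes at infinity. Its jump across $G_n$ is $4\pi inv$. Hence
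\begin{equation}\label{cauchy}
k(\lambda)^2=\lambda+2\sum_{n\in A}n\int_{G_n}\frac{v(\tau)\,d\tau}{\tau-\lambda}.
\end{equation}
Comparing coefficients with \eqref{kexp} gives
\begin{equation}\label{moments}
H_l=4^{l+1}\sum_{n\in A}n\int_{G_n}\tau^lv(\tau)\,d\tau+2\sum_{j+j'=l-2}H_jH_{j'} .
\end{equation}
Let $t\to\infty$ along a sequence and let $I=t^3J^t$ with $J^t\to J\in\R^A_{>0}$. Then $\|q\|_{L^2}^2=2H_0=O(t^3)$. By the Gagliardo--Nirenberg and Young inequalities,
\[\int_\T|q||\psi|^2dx\le\|\psi\|_{H^1}^2+C\|q\|_{L^2}^{4/3}\|\psi\|_{L^2}^2,\]
so $\lambda_0\ge-Ct^2$. The min-max principle with trigonometric test functions gives $\lambda_{2n}\le C_n(1+\|q\|_{L^2})=o(t^2)$.

Put $k_t(z)=k(t^2z)/t$ and $v_t(z)=v(t^2z)/t$. By \eqref{kfacts}, $v_t$ has integral $\pi J^t_n/2$ over $G_n/t^2$. Thus \eqref{cauchy} gives $|k_t(z)^2-z|\le C/(t\im z)$, and $k_t(z)\to\sqrt z$ in the upper half plane. The $k_t$ are Herglotz functions, so their boundary measures converge vaguely:
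\[v_t(z)\,dz\to\sqrt{\max(-z,0)}\,dz .\]
Write $A=\{n_1<\dots<n_g\}$ and $n_0=0$. Along a subsequence, the endpoints of the intervals $G_{n_j}/t^2$ converge to nonpositive numbers. The limit measure has no atoms, and it charges every interval of the negative axis, whereas $v_t$ vanishes on the bands. Consequently
\[G_{n_j}/t^2\to[-\kappa_j^2,-\kappa_{j+1}^2],\qquad\kappa_1\ge\dots\ge\kappa_{g+1}=0,\]
with $\frac23(\kappa_j^3-\kappa_{j+1}^3)=\frac\pi2J_{n_j}$. So $(2\kappa_j)^3=6\pi\sum_{n\ge n_j}J_n$, independently of the subsequence. By induction on $l$, the last sum in \eqref{moments} is $O(t^{2l+2})$ and
\[t^{-2l-3}H_l\to\frac{(-1)^l}{2l+3}\sum_{j=1}^g(n_j-n_{j-1})(2\kappa_j)^{2l+3}.\]
This proves \eqref{large}.

Let $E_t(J)=(-1)^mt^{-d-2}H(t^3J)$ and $E=\lim E_t$. The numbers $\kappa_j^3$ are linear coordinates and $(d+2)/3>1$, so the Hessian of $E$ is positive definite. Choose a closed ball in $\R^A_{>0}$, with centre $J^0$, on which it is at least $2\beta>0$. For large $t$ the function
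\[E_t(J)-\nabla E(J^0)\cdot J-\tfrac\beta2|J-J^0|^2\]
takes its minimum over the ball at an interior point. There the Hessian of $E_t$ is at least $\beta$. Thus the analytic function $\det(\partial\omega_a/\partial I_b)$ is not identically zero, and its zero set is null.
\end{proof}

\section{Linear independence of the $\omega_n$}\label{secindep}
Theorem \ref{indep} will follow from the behaviour of one gap potentials near the soliton limit. We first recall their spectral data from the theory of Lam\'e's equation \cite{WW}.

For $\kappa>0$ let $\wp$ and $\zeta$ be the Weierstrass functions with periods $1$ and $i\pi/\kappa$, and let $\eta=2\zeta(1/2)$. The potential $q_\kappa(x)=2\wp(x+\frac{i\pi}{2\kappa})+2\eta$ has mean zero, only its first gap is open, and
\[\lambda=2\eta-\wp(z),\qquad k=i(\zeta(z)-\eta z),\qquad y=\tfrac i2\wp'(z).\]
Put $h=1/\kappa$, $\rho=e^{-\kappa}$ and $z=ih\theta$. Introduce $e_*=1-24\sum_{j\ge1}j\rho^{2j}/(1-\rho^{2j})$ and
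\[c(\theta)=\cot\theta+4\sum_{j\ge1}\frac{\rho^{2j}\sin2j\theta}{1-\rho^{2j}},\qquad\tilde c(\psi)=4\sum_{j\ge1}\frac{\rho^j\sin j\psi}{1-\rho^{2j}} .\]
These are $(\vartheta_1'/\vartheta_1)(\theta)$ and $(\vartheta_4'/\vartheta_4)(\psi/2)$ for the nome $\rho$. The formulas above become
\begin{equation}\label{upper}
hk=c(\theta)+2h\theta,\qquad h^2\lambda=4h-e_*-c'(\theta),\qquad h^3y=\tfrac12c''(\theta).
\end{equation}
The unbounded band is $0<\theta\le\pi/2$, where $k$ decreases from $\infty$ to $\pi$. The bounded band is $\theta=(\psi+i\kappa)/2$, $0\le\psi\le\pi$. On it,
\begin{equation}\label{lower}
k=\psi+h^{-1}\tilde c(\psi),\qquad h^2\lambda=4h-e_*-2\tilde c'(\psi),\qquad h^3y=2\tilde c''(\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{indep}]
By analyticity, a linear relation on an open set holds on all of $\R^A_{\ge0}$. Fix $a\in A$. The relation then holds for the potentials $a^2q_\kappa(ax)$, whose only open gap is $G_a$. Let $\Theta$ be the Abelian integral of $q_\kappa$ for the polynomial $P(az)$. For $r>0$ let $\Theta_r$ be its value at the point of the spectrum where $k=\pi r$; for $r=1$ both ends of the gap give the same value. By scaling and Proposition \ref{freq}, $\omega_n=\Theta_{n/a}$. So we assume that a finite sum satisfies
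\[\alpha_0+\sum_{r>0}\alpha_r\Theta_r=0\qquad\text{for all }\kappa>0,\]
and show that all coefficients vanish.

We have
\[h^d\Theta=\sigma\,hk+h^3y\,S(h^2\lambda),\]
where the number $\sigma$ and the polynomial $S$ of degree $m-1$ are chosen so that the right hand side has the same principal part at $\theta=0$ as $h^dP(2a\nu)$. Indeed, the function $\Theta$ defined in this way vanishes at $\lambda_0$, and its derivative satisfies \eqref{norm}. By \eqref{upper}, the conditions on $\sigma$ and $S$ form a triangular system with unit diagonal. Hence $\sigma$ and the coefficients of $S$ are polynomials in $h$, holomorphic in $|\rho|<1$, and $S$ has leading coefficient $(2a)^d$. At $h=\rho=0$, with $\xi=\cot\theta$, the system reads $(2a)^d\xi^d=\sigma\xi+\xi(\xi^2+1)S(\xi^2)$. Therefore
\begin{equation}\label{nonzero}
\sigma=(-1)^m(2a)^d,\qquad S(-1)=(-1)^{m-1}m(2a)^d\qquad\text{at }h=\rho=0.
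\end{equation}
Let $Y_r$ be the value of $h^3yS(h^2\lambda)$ where $k=\pi r$. The relation becomes
\begin{equation}\label{rel}
\alpha_0h^d+\pi h\sigma\sum_{r>0}r\alpha_r+\sum_{r\ne1}\alpha_rY_r=0 .
\end{equation}

\emph{Step 1: separating the two scales.} Substitute $\rho=h\delta$ and regard $h,\delta$ as independent variables. For $r>1$, the equation $c(\theta)+2h\theta=\pi rh$ has a holomorphic solution $\theta_r(h,\delta)$ with $\theta_r(0,0)=\pi/2$. For $r<1$, the equation $\psi+h^{-1}\tilde c(\psi)=\pi r$ has a holomorphic solution $\psi_r(h,\delta)$ with $\psi_r(0,0)=\pi r$. For small $h>0$ and $\delta=h^{-1}e^{-1/h}$, these solutions are the points which define $\Theta_r$.

So the left hand side of \eqref{rel} is holomorphic near $(0,0)$ and vanishes on this curve. If it were not identically zero, we could divide it by a power of $\delta$ and obtain a function whose restriction to $\delta=0$ has finite order at $h=0$. This is impossible, since $\delta$ vanishes to infinite order along the curve. Thus \eqref{rel} holds identically in $(h,\delta)$.

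\emph{Step 2: the unbounded band.} Set $\delta=0$. Then $Y_r=0$ for $r<1$. For $r>1$ put $X_r=\pi r-2\theta_r$. Then $\cot\theta_r=hX_r$ and
\[Y_r=F(hX_r,h),\qquad F(\xi,h)=\xi(\xi^2+1)S(\xi^2+4h)\big|_{\rho=0}.\]
Here $F$ is a polynomial, of degree exactly $d$ in $\xi$ for every $h$.

Write $h=\tan\tau$ and $\phi=\pi/2-\theta_r$, so that $X_r=\pi(r-1)+2\phi$. Then $\tau$ is the argument of $X_r\cos\phi+i\sin\phi$, and
\[\frac{d\tau}{d\phi}=\frac{X_r-\sin2\phi}{X_r^2\cos^2\phi+\sin^2\phi}>0\qquad(\phi\ge0).\]
Hence $\phi\mapsto\tau$ is an analytic diffeomorphism of $[0,\infty)$ which fixes the multiples of $\pi/2$. So \eqref{rel} continues meromorphically to all $\tau\ge0$. At $\tau=\pi/4+\pi N$, $N=0,1,\dots$, we have $h=1$ and
\[X_r+2\arctan(1/X_r)=\pi r+2\pi N .\]
Let $X(k)$ be the inverse of $X+2\arctan(1/X)$ near infinity, and let $\mathcal F(k)=F(X(k),1)$. The function $\sum_{r>1}\alpha_r\mathcal F(k+\pi r)$ is meromorphic at infinity and has the same value at all large points $2\pi N$. It is therefore constant.

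The function $\mathcal F$ is not a polynomial. Otherwise, continuation of the identity $\mathcal F(X+2\arctan(1/X))=F(X,1)$ around $X=i$ would make it periodic, although it has degree $d$. Let $\beta k^{-j}$, with $j\ge1$ and $\beta\ne0$, be the first term of negative degree in its Laurent series. If some $\alpha_r$ with $r>1$ is nonzero, there is a least $l\ge0$ with $\sum_{r>1}\alpha_rr^l\ne0$. The coefficient of $k^{-j-l}$ in our constant function is then
\[\beta\binom{-j}l\pi^l\sum_{r>1}\alpha_rr^l\ne0,\]
a contradiction. So $\alpha_r=0$ for $r>1$. Since $d>1$, \eqref{rel} at $\delta=0$ and \eqref{nonzero} now give $\sum r\alpha_r=0$ and $\alpha_0=0$.

\emph{Step 3: the bounded band.} We are left with $\sum_{r<1}\alpha_rY_r=0$. Divide by $h$ and set $h=0$. By \eqref{lower}, $\psi_r$ then solves Kepler's equation $\psi+4\delta\sin\psi=\pi r$, and $Y_r/h=2S(-1)(\psi_r-\pi r)$. Lagrange's formula gives
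\[\psi_r-\pi r=\sum_{j\ge1}\frac{(-4\delta)^j}{j!}\,\frac{d^{j-1}}{d\psi^{j-1}}\sin^j\psi\,\Big|_{\psi=\pi r}.\]
The $j$th coefficient is a sine polynomial of degree exactly $j$. By \eqref{nonzero} and induction, $\sum_{r<1}\alpha_r\sin(j\pi r)=0$ for all $j\ge1$. Now $\sin(j\pi r)/\sin(\pi r)$ is a polynomial of degree $j-1$ in $\cos\pi r$, and the numbers $\cos\pi r$ are distinct. Hence $\alpha_r=0$ for $r<1$. Finally, $\sum r\alpha_r=0$ gives $\alpha_1=0$.
\end{proof}

\section{The linearized equation}\label{seclin}
We now set up the iteration. Fix a closed ball $\Pi_*\subset\R^A$ near which the map $I\mapsto\omega$ has an analytic local inverse, and use $\omega$ as the parameter. Write $U_0=U_{I(\omega)}$, $Q_0=(\partial\omega_a/\partial I_b)_{a,b\in A}$, $\partial_a=\partial/\partial\ph_a$ and $D=\omega\cdot\partial_\ph$. The mean over $\ph$ is denoted by $\langle\cdot\rangle$.

From now on $j,k$ are nonzero integers. Put $\hat\jmath=0$ if $|j|\in A$ and $\hat\jmath=j$ otherwise, and let $w_{jk}=|\hat\jmath^d-\hat k^d|$. Then
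\begin{equation}\label{wjk}
w_{jk}\ge\max(|\hat\jmath|,|\hat k|)^{d-1}\qquad\text{whenever }w_{jk}\ne0 .
\end{equation}
For $\gamma>0$ let $\Pi_0$ be the set of $\omega\in\Pi_*$ such that, for $l\in\Z^A$,
\begin{equation}\label{pi0}
\begin{aligned}
|\omega\cdot l|&\ge\gamma|l|^{-g}&&(l\ne0),\\
|\omega\cdot l-\omega_{\hat\jmath}+\omega_{\hat k}|&\ge\gamma&&(|l|\le L,\ 0<w_{jk}\le L^2).
\end{aligned}
\end{equation}
The number $L$ is fixed in Section \ref{secproof}, independently of $\gamma$. The second line involves finitely many analytic functions, none of which vanishes identically by Theorem \ref{indep}. Hence $\operatorname{meas}(\Pi_*\setminus\Pi_0)\to0$ as $\gamma\to0$. We fix $\gamma$.

Put
\[p_1=p+2d+3g,\qquad b=2g+6,\qquad s_0=\e^{1/N},\qquad s_{n+1}=s_n^{3/2}.\]
Exponents called $c$ depend only on $m,g,p$, and $N$ is chosen large in terms of them. Constants $C$ may depend on all fixed data, including $N$ and $\gamma$, but not on $n$ or $\e$. Finally $\e$ is taken sufficiently small.

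After a cutoff, we may assume that $f$ has compact support; we leave it unchanged at the points reached by functions within $C^m$ distance $1$ of $U_0$. Let $f_0=0$. For $n\ge1$ obtain $f_n$ by restricting the Fourier transform of $f$ to the ball of radius $1/s_{n-1}$. This transform decays rapidly. So on any strip $|\im z|\le Cs_n$, the derivatives of each fixed order satisfy
\begin{equation}\label{smooth}
|\partial^\alpha f_n|+|\partial^\alpha f_{n+1}|\le C,\qquad\e|\partial^\alpha(f_{n+1}-f_n)|\le Cs_n^N .
\end{equation}
Define
\[F_n(U)=DU-\partial_x\nabla\Big(H(U)+\e\int_\T f_n(x,U,\dots,\partial_x^mU)\,dx\Big).\]
For real $U$ of mean zero, integration by parts in $\ph$ gives
\begin{equation}\label{exact}
\langle\W(\partial_aU,\partial_{a'}U)\rangle=0,\qquad\langle\W(\partial_aU,F_n(U))\rangle=0 .
\end{equation}

Given a compact set $\Pi\subset\Pi_0$, let $V(s)$ be the complex domain
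\[|\im\ph|<s,\qquad|\im x|<s,\qquad\operatorname{dist}(\omega,\Pi)<s^b,\]
and let $\|\cdot\|_s$ be the supremum norm of holomorphic functions on it. An operator $R(\ph,\omega)$ on functions of mean zero is identified with its matrix in the basis $(e_j)$, and
\[|R|_{s,r}=\sum_{l\in\Z}e^{s|l|}\sup_{j-k=l}|k|^{-r}\|R_{jk}\|_s .\]
A function or operator is called real if it is real for real arguments. Identities are checked for real arguments and extend by analyticity.

In step $n$ we write $s=s_n$ and $\delta=s^N$. The notations $u=\Oo(\tau)$ and $R=\Oo_r(\tau)$ mean
\[\|u\|_{s/C}\le Cs^{-c}\tau,\qquad|R|_{s/C,r}\le Cs^{-c}\tau .\]
The following rules come from Cauchy's estimate and $|j|\le|k|(1+|j-k|)$. Each is used a bounded number of times per step.
\begin{itemize}
\item Differentiation preserves both classes. One has $\Oo_r(\tau)\Oo_{r'}(\tau')=\Oo_{r+r'}(\tau\tau')$, and $\Oo_r(\tau)$ maps $\Oo(\tau')$ to $\Oo(\tau\tau')$.
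\item A differential operator $\partial_xS$ of order $r$ with coefficients $\Oo(\tau)$ is $\Oo_r(\tau)$.
\item The norm $|\cdot|_{s,0}$ is submultiplicative, so $X=\Oo_0(\delta)$ implies $e^X=Id+\Oo_0(\delta)$.
\item The classes $\Oo_r(\tau)$ are preserved by complex conjugation and by the adjoint with respect to $\W$, given by $R^\dagger_{jk}=(j/k)R_{-k,-j}$.
\end{itemize}
A real operator with $R^\dagger=-R$ is called Hamiltonian.

The space $E=\operatorname{span}\{e_j:|j|\in A\}$ has the symplectic basis $\xi_a=\partial_aW(0)$, $\eta_a=\partial_{I_a}W(0)$, with $\W(\xi_a,\eta_{a'})=\delta_{aa'}$. For a symmetric matrix $Q$ put
\[\Nn_Qh=\sum_{a,a'\in A}Q_{aa'}\W(\xi_{a'},h)\,\xi_a .\]
This operator is Hamiltonian, $\Nn_Q\xi_a=0$ and $\Nn_Q^2=0$.

\begin{lemma}\label{start}
There are $s_*>0$ and a real symplectic operator $M_0(\ph,\omega)$ with $\|U_0\|_{s_*}+|M_0^{\pm1}|_{s_*,0}\le C$, such that
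\[M_0\xi_a=\partial_aU_0,\qquad M_0^{-1}\,dF_0(U_0)\,M_0=D-\operatorname{diag}(i\omega_{\hat\jmath})-\Nn_{Q_0}.\]
\end{lemma}
\begin{proof}
Let $\mathcal R_\ph$ multiply $e_{\pm a}$ by $e^{\pm i\ph_a}$ for $a\in A$ and fix the other $e_j$. Put $M_0=d\Psi(W(\ph))\mathcal R_\ph$. In the variable $w$ the unperturbed equation is $\dot w_j=i\omega_j(I)w_j$. At $W(0)$ one has $dI_a=\W(\xi_a,\cdot)$ for $a\in A$ and $dI_n=0$ otherwise. Linearizing along $W(\ph+\omega t)$ gives both identities.

By compactness, $U_0(\ph,0)$ and the operators $d\Psi(W(\ph))^{\pm1}$ on $L^2$ are holomorphic and bounded for $(\ph,\omega)$ in a complex neighbourhood of the real set. The map $\Psi$ is symplectic and preserves $H_0$, so it commutes with translations in $x$. With $\mathbf a=(a)_{a\in A}$ this gives
\begin{align*}
U_0(\ph,t)&=U_0(\ph+2\pi t\mathbf a,0),\\
e^{2\pi i(j-k)t}\,d\Psi(W(\ph))_{jk}&=d\Psi(W(\ph+2\pi t\mathbf a))_{jk},
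\end{align*}
and the same for the inverse. Taking $t$ complex, we see that $U_0$ is analytic in $x$ and that the matrix elements decay exponentially in $|j-k|$.
\end{proof}

Next we remove the dependence on $x$ from the leading coefficient, as in \cite{BBM}. We have $dF_n(U)=D-\partial_xS$, where $S$ is a symmetric differential operator with leading term $(-1)^m\mathfrak a\,\partial_x^{2m}$ and
\[\mathfrak a=1+\e(\partial_{u_m}^2f_n)(x,U,\dots,\partial_x^mU).\]
Here $u_m$ is the last argument of $f_n$. Define
\[\mu=\Big(\int_\T\mathfrak a^{-1/d}dx\Big)^{-d},\qquad\chi(\ph,x)=\int_0^x(\mu/\mathfrak a)^{1/d}dx',\qquad\B h=\chi_x\cdot h\circ\chi .\]
The operator $\B$ is symplectic. Its transpose is $\B^Th=h\circ\chi^{-1}$, and $\B^{-1}\partial_x=\partial_x\B^T$. Hence
\begin{equation}\label{tildeS}
\B^{-1}dF_n(U)\B=D-\partial_x\tilde S,\qquad\tilde S=\B^TS\B-(D\chi)\circ\chi^{-1}.
\end{equation}
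Since $\mathfrak a\chi_x^d=\mu$, the leading term of $\tilde S$ is $(-1)^m\mu\partial_x^{2m}$. A real symmetric differential operator has even order. Therefore
\begin{equation}\label{lead}
\partial_x\tilde S=\mu\Gamma+\partial_xS',\qquad\Gamma=(-1)^m\partial_x^d=\operatorname{diag}\big(i(2\pi j)^d\big),
\end{equation}
where $\partial_xS'$ is a differential operator of order at most $d-2$.

A \emph{datum of level $n$} consists of a compact set $\Pi_n\subset\Pi_0$ and the following real objects on the corresponding domain $V(s_n)$: a function $U$ of mean zero in $x$, a symplectic operator $M$, a symmetric matrix $Q(\omega)$, and functions $r_j(\ph,\omega)=-r_{-j}(\ph,\omega)$ which vanish for $|j|\in A$. With $\mu$ and $\B$ formed from $(U,f_n)$, put
\[\Omega_j=\omega_{\hat\jmath}+(\mu-1)(2\pi\hat\jmath)^d+r_j,\qquad\Lambda=\operatorname{diag}(i\Omega_j)+\Nn_Q,\qquad T=\B M .\]
We require:
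\begin{itemize}
\item[(H1)] $\|F_n(U)\|_s\le\delta$.
\item[(H2)] $T^{-1}dF_n(U)T=D-\Lambda-R$ with $|R|_{s,d-2}\le\delta$.
\item[(H3)] $\|T^{-1}\partial_aU-\xi_a\|_s\le\delta$ for $a\in A$.
\item[(H4)] The quantities $U-U_0$, $\mu-1$, $Q-Q_0$ and $|j|^{2-d}r_j$ are bounded by $\sqrt\e$ on $V(s)$. So are their derivatives of order at most $p_1$ in all variables, and their Lipschitz constants with respect to $\omega\in\Pi_n$. Moreover $|M^{\pm1}-M_0^{\pm1}|_{s,0}\le\sqrt\e$.
\end{itemize}
Since $f_0=0$, Lemma \ref{start} provides a datum of level $0$ in which all these quantities vanish.

\begin{lemma}\label{diffeo}
Given a datum of level $n$, let $U_+=U+\Oo(\delta)$ be real. Mark by $+$ the objects formed from $(U_+,f_{n+1})$.

(i) The operators $\B^{\pm1}$ and $\B_+^{\pm1}$ preserve $\Oo(\tau)$, and $\B_+^{\pm1}-\B^{\pm1}$ maps $\Oo(1)$ to $\Oo(\delta)$.

(ii) $\partial_xS'=\Oo_{d-2}(1)$, $\partial_x(S'_+-S')=\Oo_{d-2}(\delta)$ and $\mu_+-\mu=\Oo(\delta)$.
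\end{lemma}
\begin{proof}
A real function whose first derivatives are bounded by $C'$ has imaginary part at most $CC'\sigma$ on $V(\sigma)$. By (H4), the point $(x,U,\dots,\partial_x^mU)$ thus lies in a strip where \eqref{smooth} holds. Hence $\beta=\chi-x$ and its first derivatives are bounded by $C\e$, and $|\im\beta|\le\sigma/8$ on $V(\sigma)$ for $\sigma\le s$. It follows that $\chi$ maps $V(\sigma/2)$ into $V(3\sigma/4)$. So does $\chi^{-1}$, which is obtained by solving $x=x'-\beta(\ph,x)$ with the contraction principle. As $N$ is large, the same holds for $U_+$ and $\sigma\le s/C$.

By \eqref{smooth} and the mean value theorem, the coefficients of $S_+-S$ are $\Oo(\delta)$. Therefore $\mu_+-\mu$ and $\chi_+^{\pm1}-\chi^{\pm1}$ are $\Oo(\delta)$ as well. This gives (i). The coefficients of $\tilde S$ are polynomials in derivatives of $\chi$ and in the coefficients of $S$, composed with $\chi^{-1}$. This gives (ii).
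\end{proof}

\section{The iteration step}\label{secstep}
Starting from a datum of level $n$, we construct one with quadratically smaller errors. Put $K=s^{-1}\log(1/s)\log(1/\e)$. Since $\log(1/\e)\le N\log(1/s)$, we have $K\le s^{-2}$. Let $\Pi_{n+1}$ be the set of $\omega\in\Pi_n$ with
\begin{equation}\label{mel}
|\omega\cdot l-\langle\Omega_j-\Omega_k\rangle|\ge s^{2g+3}\qquad(|l|\le K,\ 0<w_{jk}\le K).
\end{equation}
In this section all domains are taken over $\Pi_{n+1}$. The next lemma is proved in Appendix A.

\begin{lemma}\label{scalar}
Let $w=w_{jk}>0$ and $\Omega=\Omega_j-\Omega_k$. There is a linear operator $G$, acting in $\ph$ and depending only on $\hat\jmath,\hat k$ and $\omega$, with the following property. For any fixed $C_0\ge1$, $\sigma=s/C_0$ and any function $u(\ph,\omega)$,
\begin{gather*}
\|Gu\|_{\sigma/2}\le Cs^{-c}w^{-1}\|u\|_\sigma,\\
\|(D-i\Omega)Gu-u\|_{\sigma/2}+\|G(D-i\Omega)u-u\|_{\sigma/2}\le\delta\|u\|_\sigma,
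\end{gather*}
uniformly in $j,k$. The same holds with $\Omega=0$ and $w=1$ on the space of functions with $\langle u\rangle=0$.
\end{lemma}

Let $\mathsf Pu$ be the mean over $\ph$ of the component of $u$ in $E$. This projection commutes with $D-\Lambda$. On its kernel let $G$ act on the $j$th Fourier coefficient by Lemma \ref{scalar} with $\Omega=\Omega_j$. Then $G$ commutes with $\Nn=\Nn_Q$. Put $\mathcal G=G+\Nn G^2$. If $u=\Oo(\tau)$ and $\mathsf Pu=0$, then
\begin{equation}\label{inverse}
\mathcal Gu=\Oo(\tau),\qquad(D-\Lambda)\mathcal Gu=u+\Oo(\delta\tau),\qquad\mathcal G(D-\Lambda)u=u+\Oo(\delta\tau).
\end{equation}

\begin{proposition}\label{step}
There are $U_+,M_+,Q_+,r_{j,+}$, of the same kind as in a datum, such that the three errors in (H1)--(H3), formed with $f_{n+1}$, are $\Oo(\delta^2)$, $\Oo_{d-2}(\delta^2)$ and $\Oo(\delta^2)$. Moreover $M_+^{\pm1}-M^{\pm1}=\Oo_0(\delta)$, and uniformly in $j$,
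\[U_+-U,\quad\mu_+-\mu,\quad Q_+-Q,\quad|j|^{2-d}(r_{j,+}-r_j)\ =\ \Oo(\delta).\]
\end{proposition}
\begin{proof}
\emph{Step 1: the torus.} By (H1) and \eqref{smooth}, $u=T^{-1}F_{n+1}(U)$ is $\Oo(\delta)$. Since $T$ is symplectic, \eqref{exact} and (H3) give $\W(\xi_a,\langle u\rangle)=\Oo(\delta^2)$. Hence $\mathsf Pu=\sum\alpha_a\xi_a+\Oo(\delta^2)$ with $\alpha=\Oo(\delta)$. By (H4), $Q$ has a bounded inverse. The function
\[h=-\mathcal G(u-\mathsf Pu)+\sum_{a\in A}(Q^{-1}\alpha)_a\eta_a\]
is $\Oo(\delta)$ and satisfies $(D-\Lambda)h=-u+\Oo(\delta^2)$. We replace $h$ by its real part and put $U_+=U+Th$. By Taylor's formula, \eqref{smooth} and (H2),
\[F_{n+1}(U_+)=T\big(u+(D-\Lambda-R)h\big)+\Oo(\delta^2)=\Oo(\delta^2).\]

\emph{Step 2: the terms of highest order.} Let $\hat\Gamma=\operatorname{diag}(i(2\pi\hat\jmath)^d)$. By \eqref{tildeS} and (H2),
\[M^{-1}\partial_x\tilde SM=\Lambda+R+M^{-1}(DM).\]
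By Corollary \ref{asym} and (H4), the right hand side is $\mu\hat\Gamma+\Oo_{d-2}(1)$. Comparing with \eqref{lead} and dividing by $\mu$, we find
\begin{equation}\label{key}
M^{-1}\Gamma M=\hat\Gamma+\Oo_{d-2}(1).
\end{equation}
By Lemma \ref{diffeo}, $\partial_x(\tilde S_+-\tilde S)=(\mu_+-\mu)\Gamma+\Oo_{d-2}(\delta)$. Therefore
\[\mathcal L:=(\B_+M)^{-1}dF_{n+1}(U_+)\B_+M=D-\Lambda-(\mu_+-\mu)\hat\Gamma-R'\]
with $R'=\Oo_{d-2}(\delta)$. The operator $R'$ is Hamiltonian, because $\B_+M$ is symplectic.

\emph{Step 3: reduction.} Let $[R']$ consist of the entries $R'_{jj}(\ph,\omega)$ with $|j|\notin A$ and of the mean $R_E$ over $\ph$ of the $E\times E$ block of $R'$. It is Hamiltonian. In particular the functions
\[r_{j,+}=r_j-iR'_{jj}\qquad(|j|\notin A)\]
are real and odd in $j$.

Let $G$ act on each entry of $R'-[R']$ by Lemma \ref{scalar}. The map $\operatorname{ad}\Nn=[\Nn,\cdot\,]$ only mixes entries with the same $(\hat\jmath,\hat k)$. So it commutes with $G$, and its cube vanishes. It follows that
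\[X=\big(G+(\operatorname{ad}\Nn)G^2+(\operatorname{ad}\Nn)^2G^3\big)(R'-[R'])\]
satisfies
\begin{equation}\label{hom}
[D-\Lambda,X]=R'-[R']+\Oo_{d-2}(\delta^2),\quad X=\Oo_0(\delta),\quad[\hat\Gamma,X]=\Oo_{d-2}(\delta).
\end{equation}
The last two estimates use the factor $w^{-1}$ in Lemma \ref{scalar} and \eqref{wjk}. As $\Lambda$, $\hat\Gamma$ and $R'-[R']$ are Hamiltonian, \eqref{hom} also holds for $-X^\dagger$ and for the complex conjugate of $X$. After averaging we may assume that $X$ is Hamiltonian, so that $e^X$ is real and symplectic. Apply the identity
\[e^{-X}\mathcal Ae^X=\mathcal A+\int_0^1e^{-tX}[\mathcal A,X]e^{tX}dt\]
to $\mathcal A=D-\Lambda-(\mu_+-\mu)\hat\Gamma$. Together with $e^{-X}R'e^X=R'+\Oo_{d-2}(\delta^2)$, it gives
\begin{equation}\label{reduced}
e^{-X}\mathcal Le^X=D-\operatorname{diag}(i\Omega_{j,+})-\Nn-R_E+\Oo_{d-2}(\delta^2).
\end{equation}

\emph{Step 4: the tangential block.} Let $Z_a=(\B_+Me^X)^{-1}\partial_aU_+$. By (H3) and Lemma \ref{diffeo}, $Z_a=\xi_a+z_a$ with $z_a=\Oo(\delta)$. The equation is autonomous, so
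\begin{equation}\label{auto}
dF_{n+1}(U_+)\partial_aU_+=\partial_aF_{n+1}(U_+)=\Oo(\delta^2).
\end{equation}
Hence \eqref{reduced} gives $(D-\Lambda)z_a=R_E\xi_a+\Oo(\delta^2)$. The vector $R_E\xi_a$ is in the range of $\mathsf P$. Applying $Id-\mathsf P$ and then \eqref{inverse}, we obtain $z_a=\mathsf Pz_a+\Oo(\delta^2)$. Write
\[\mathsf Pz_{a'}=\sum_{a\in A}\big((Y_1)_{aa'}\xi_a+(Y_3)_{aa'}\eta_a\big).\]
By \eqref{exact}, $\langle\W(Z_a,Z_{a'})\rangle=0$. Thus $Y_3-Y_3^T=\Oo(\delta^2)$, and we replace $Y_3$ by its symmetric part.

In the basis $(\xi_a,\eta_a)$, the Hamiltonian operators on $E$ are the matrices
\begin{equation}\label{sp}
\begin{pmatrix}Y_1&Y_2\\Y_3&-Y_1^T\end{pmatrix},\qquad Y_2,Y_3\text{ symmetric}.
\end{equation}
Let $Y$ be this matrix with our $Y_1,Y_3$ and with $Y_2=0$, extended by zero to the other $e_j$. Then $Y=\Oo_0(\delta)$ is independent of $\ph$, and $e^Y\xi_a=Z_a+\Oo(\delta^2)$. So for $M_+=Me^Xe^Y$ the error in (H3) is $\Oo(\delta^2)$.

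Conjugation by $e^Y$ replaces $\Nn+R_E$ in \eqref{reduced} by a Hamiltonian operator $\Nn'=\Nn+\Oo_0(\delta)$ on $E$, independent of $\ph$. Using \eqref{auto} once more, we get $\Nn'\xi_a=\Oo(\delta^2)$. By \eqref{sp}, all blocks of $\Nn'$ are then $\Oo(\delta^2)$, except for the symmetric upper right block. We call that block $Q_+$. Then $\Nn'=\Nn_{Q_+}+\Oo_0(\delta^2)$, so the error in (H2) is $\Oo_{d-2}(\delta^2)$. The bounds on the increments follow from the construction.
\end{proof}

\section{Proof of Theorem \ref{kam}}\label{secproof}
It remains to iterate, to estimate the excluded parameters and to pass to the limit.

\begin{proof}[Proof of Theorem \ref{kam}]
Let $c$ be the largest exponent occurring in Proposition \ref{step} and its proof, and take $N>3(c+(b+1)p_1)$. For small $\e$ we have $s_{n+1}\le s_n/(2C)$ and $Cs_n^{2N-c}\le s_{n+1}^N$. So Proposition \ref{step} yields (H1)--(H3) at level $n+1$. By Cauchy's estimate, its increments are at most $s_n^{2N/3}$ in each of the norms occurring in (H4). For the Lipschitz norm we use that a function bounded by $1$ on the complex $r$-neighbourhood of a set has Lipschitz constant at most $C/r$ on that set. As $\sum_ns_n^{2N/3}\le2\e^{2/3}\le\sqrt\e$, (H4) holds as well. We thus have data of all levels.

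We next estimate $\Pi_n\setminus\Pi_{n+1}$. Let $w=w_{jk}>0$ and $\vartheta=(d-2)/(d-1)$. By Corollary \ref{asym}, \eqref{wjk} and (H4), the function
\[\langle\Omega_j-\Omega_k\rangle-(2\pi)^d(\hat\jmath^d-\hat k^d)\]
and its Lipschitz constant on $\Pi_n$ are bounded by $C_1(w^\vartheta+\sqrt\e\,w)$, where $C_1$ is independent of $\gamma$ and $L$. If \eqref{mel} fails at some point of $\Pi_n$, it follows that $w\le C_2(1+|l|)$, with $C_2$ independent of $\gamma$ and $L$. Now fix $L$ so large that $C_2(1+L)\le L^2$ and that, for small $\e$, the Lipschitz constant above is at most $|l|/2$ whenever $|l|>L$ and $w\le C_2(1+|l|)$.

For $|l|\le L$, condition \eqref{mel} cannot fail, since by \eqref{pi0} its left hand side is at least $\gamma-C\sqrt\e$. For $|l|>L$, the set where it fails meets each line parallel to $l$ in a set of diameter at most $4s_n^{2g+3}$. By \eqref{wjk} there are at most $CK^{g+1}\le Cs_n^{-2g-2}$ conditions. Hence $\operatorname{meas}(\Pi_n\setminus\Pi_{n+1})\le Cs_n$, and $\Pi_\infty=\bigcap\Pi_n$ satisfies
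\[\operatorname{meas}(\Pi_0\setminus\Pi_\infty)\le C\e^{1/N}.\]

Let $\omega\in\Pi_\infty$. On the real domain the functions $U$ converge in $C^{p_1}$, and $f_n\to f$ with all derivatives. By (H1) and (H4), the limit has the properties in (i).

For $r\ge0$, the norm of an operator on $H^r_0$ is at most $Cs^{-r}|\cdot|_{s,0}$. So the operators $M^{\pm1}$ and their first derivatives in $\ph$ converge in operator norm on $H^0_0$ and on $H^p_0$. The maps $\chi^{\pm1}$ converge in $C^{p+1}$, and $R\to0$ as an operator from $H^p_0$ to $H^0_0$. Thus (H2) holds in the limit with $R=0$, and $T^{\pm1}$ are bounded on $H^p_0$, uniformly in $\ph$. If $h\in C(\R,H^p_0)$ solves the linearized equation, then $z(t)=T(\omega t)^{-1}h(t)$ solves $\dot z=\Lambda(\omega t)z$. The $\Omega_j$ are real, so $|z_j|$ is constant for $|j|\notin A$. Since $\Nn_Q^2=0$, the component of $z$ in $E$ is affine in $t$. This proves (ii).

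Finally, by Theorem \ref{twist}, finitely many sets $I(\Pi_*)$ cover $\Xi$ up to arbitrarily small measure. The same is then true of the sets $I(\Pi_0)$ with $\gamma$ small, and of the sets $I(\Pi_\infty)$ for all sufficiently small $\e$. A diagonal argument gives the sets $\Xi_\e$.
\end{proof}

\section{Appendix A: The small divisor equation}
Lemma \ref{scalar} is a variant of lemmas of Kuksin \cite{Ku1,Ku2} and of Liu and Yuan \cite{LY}. Since approximate solutions suffice here, it has a short proof.

\begin{proof}[Proof of Lemma \ref{scalar}]
Assume first that $w>K$. By Corollary \ref{asym}, \eqref{wjk} and (H4), $|\Omega|\ge w$ on $V(s)$. Let $\ell=\lceil\log_2(2/\delta)\rceil$ and
\[G=-\sum_{r<\ell}\big((i\Omega)^{-1}D\big)^r(i\Omega)^{-1}.\]
Then
\[(D-i\Omega)G=Id-\big(D\circ(i\Omega)^{-1}\big)^\ell,\qquad G(D-i\Omega)=Id-\big((i\Omega)^{-1}D\big)^\ell .\]
Reduce the width by $\sigma/(2\ell)$ at each application of $D$. Each factor then has norm at most $C\ell/(\sigma K)\le C/\log(1/\e)\le1/2$, and the estimates follow.

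Now let $w\le K$. Denote by $\mathsf T$ the projection onto the Fourier modes $|l|\le K$ in $\ph$. By \eqref{pi0}, \eqref{mel} and the choice of $b$, these modes satisfy on $V(s)$
\[|\omega\cdot l|\ge\tfrac\gamma2|l|^{-g}\quad(l\ne0),\qquad|\omega\cdot l-\langle\Omega\rangle|\ge\tfrac12s^{2g+3}.\]
Put $\Omega'=\Omega-\langle\Omega\rangle$ and $\phi=D^{-1}\mathsf T\Omega'$. By (H4) and \eqref{wjk}, the $l$th Fourier coefficient of $\Omega'$ and its gradient in $\omega$ are at most $C\sqrt\e\,w|l|^{1-p_1}e^{-s|l|}$. Since $p_1\ge3g+3$, the first derivatives of $\phi$ are bounded by $C\sqrt\e\,w$ on $V(s)$. As $\phi$ is real,
\[|\im\phi|\le C\sqrt\e\,Ks\le\log(1/s),\qquad\|e^{\pm i\phi}\|_s\le s^{-1}.\]
Define
\[G=e^{i\phi}(D-i\langle\Omega\rangle)^{-1}\mathsf Te^{-i\phi}.\]
As $w\le s^{-2}$, the first estimate holds, and it holds with $\sigma/2$ replaced by any fixed fraction of $\sigma$. With $\Omega''=\Omega'-\mathsf T\Omega'$ we have $D-i\Omega=e^{i\phi}(D-i\langle\Omega\rangle)e^{-i\phi}-i\Omega''$. Hence
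\begin{align*}
(D-i\Omega)G-Id&=-e^{i\phi}(Id-\mathsf T)e^{-i\phi}-i\Omega''G,\\
G(D-i\Omega)-Id&=-e^{i\phi}(Id-\mathsf T)e^{-i\phi}-iG\Omega''.
\end{align*}
Each term contains the projection $Id-\mathsf T$. When the width is reduced by $\sigma/4$, this projection has norm at most
\[Cs^{-g}e^{-K\sigma/8}=Cs^{-g+\log(1/\e)/(8C_0)}.\]
The remaining factors are bounded by $Cs^{-c}$. For small $\e$ this gives the second estimate. For $\Omega=0$ take $G=D^{-1}\mathsf T$.
\end{proof}

\end{document}
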